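\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spect}{spect}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A short proof of the stability of outliers for non-Hermitian polynomials in i.i.d.\ and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a noncommutative polynomial, $Y$ a tuple of independent normalized i.i.d.\ matrices with finite fourth moment, and $A$ a tuple of deterministic matrices. Belinschi, Bordenave, Capitaine and C\'ebron found a condition under which $P(Y,A)$ and $P(0,A)$ have, almost surely in large dimension, equally many eigenvalues in a compact set that avoids the spectrum of the free limit. We give a short proof of their theorem. It uses no strong convergence theorem, no subordination and no isotropic law. Its only input from random matrix theory is the Bai--Yin bound on the norm of one i.i.d.\ matrix. The proof also covers real entries, and sets that enclose part of the limiting spectrum.
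\end{abstract}

\section{Introduction}

\subsection{Previous results}

By an \emph{i.i.d.\ matrix} $X_N$ we mean the upper left $N\times N$ corner of an infinite array of independent, identically distributed complex variables, centered and of variance $1$. The circular law states that the eigenvalues of $X_N/\sqrt N$ become uniformly distributed in the unit disk (see \cite{TV}). When the fourth moment is finite, none of them stays away from the disk. A perturbation of low rank can push a few outside, and Tao located these outliers.

\begin{theorem}[\cite{Tao}]
Let $X_N$ be an i.i.d.\ matrix with finite fourth moment, and let $A_N$ be deterministic, of bounded rank and norm. Suppose that, for large $N$, $A_N$ has $j$ eigenvalues of modulus larger than $1+\epsilon$, all of modulus at least $1+3\epsilon$. Then almost surely, for large $N$, $X_N/\sqrt N+A_N$ has exactly $j$ eigenvalues of modulus at least $1+2\epsilon$, and they differ by $o(1)$ from those of $A_N$.
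\end{theorem}

Bordenave and Capitaine \cite{BoC} extended this to perturbations of full rank, by means of the following notion. We write $s_N(B)$ for the least singular value of an $N\times N$ matrix $B$.

\begin{definition}
A sequence of matrices $B_N\in\M_N(\C)$ is \emph{well-conditioned} on a set $\Lambda\subset\C$ if $\liminf_N s_N(z-B_N)>0$ for every $z\in\Lambda$.
\end{definition}

In another direction, Coston, O'Rourke and Wood \cite{COW} treated low rank perturbations of products of i.i.d.\ matrices. Belinschi, Bordenave, Capitaine and C\'ebron \cite{BBCC} then unified the two lines of work by a theorem on arbitrary polynomials, which is Theorem \ref{main} below.

The proof in \cite{BBCC} is the only one we know. It combines the spectral inclusion theorem of \cite{BeC} for polynomials in Wigner and deterministic matrices, an analysis of operator-valued subordination functions, and a resolvent expansion whose terms are controlled by an isotropic estimate from \cite{BoC}. We shall need none of these.

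\subsection{Assumptions and results}

Fix integers $t,u\geq1$ and a polynomial $P$ in $u+t$ noncommuting indeterminates.

\begin{itemize}
\item[\bf (A1)] The tuple $A_N=(A_N^{(1)},\dots,A_N^{(t)})$ of deterministic $N\times N$ matrices is bounded in operator norm. It converges in $*$-distribution to a tuple $a$ in a $C^*$-probability space $(\mathcal A,\phi)$, where $\phi$ is a faithful trace.
\item[\bf (X1)] $X_N^{(1)},\dots,X_N^{(u)}$ are i.i.d.\ matrices with finite fourth moment, taken from independent arrays.
\end{itemize}
In \cite{BBCC} the real and imaginary parts of the entries are in addition independent and equally distributed. We do not assume this.

Let $c=(c^{(1)},\dots,c^{(u)})$ be a circular system in $(\mathcal A,\phi)$, free from $a$. Put $Y_N^{(v)}=X_N^{(v)}/\sqrt N$, $Y_N=(Y_N^{(1)},\dots,Y_N^{(u)})$ and
\[
M_N(w)=P(wY_N,A_N),\qquad M_N=M_N(1),\qquad M_N^{(0)}=M_N(0).
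\]
Eigenvalues are counted with algebraic multiplicity. Here is the main theorem of \cite{BBCC}.

\begin{theorem}\label{main}
Assume {\bf (A1)} and {\bf (X1)}, and let $\Gamma\subset\C\setminus\spect P(c,a)$ be compact. Assume also
\begin{itemize}
\item[\bf (A2)] $A_N=A_N'+A_N''$, where the matrices of the tuple $A_N'$ have bounded norm, those of $A_N''$ have bounded rank, and $M_N'=P(0,A_N')$ is well-conditioned on $\Gamma$.
\end{itemize}
Suppose that there is $\epsilon>0$ such that, for all large $N$,
\begin{equation}\label{ratio}
\min_{z\in\partial\Gamma}\left|\frac{\det(z-M_N^{(0)})}{\det(z-M_N')}\right|\geq\epsilon .
\end{equation}
Then almost surely, for all large $N$, $M_N$ and $M_N^{(0)}$ have the same number of eigenvalues in $\Gamma$.
\end{theorem}

We first prove a statement on the absence of outliers, also due in essence to \cite{BBCC}.

\begin{theorem}\label{nooutlier}
Assume {\bf (A1)} and {\bf (X1)}. Let $\Lambda\subset\C\setminus\spect P(c,a)$ be a compact set on which $M_N^{(0)}$ is well-conditioned. Then there is $\gamma>0$ such that almost surely, for all large $N$,
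\[
s_N(z-M_N(w))\geq\gamma\qquad\text{for all }z\in\Lambda\text{ and }|w|\leq1 .
\]
\end{theorem}

Letting $w$ run from $0$ to $1$ gives the next result, in which $\Gamma$ may contain part of the limiting spectrum.

\begin{corollary}\label{separation}
Assume {\bf (A1)} and {\bf (X1)}. Let $\Gamma\subset\C$ be compact. Suppose that $\partial\Gamma$ does not meet $\spect P(c,a)$ and that $M_N^{(0)}$ is well-conditioned on $\partial\Gamma$. Then the conclusion of Theorem \ref{main} holds.
\end{corollary}

Three observations make the proof short. First, by the maximum principle, invertibility of $z-P(c,a)$ passes to $z-P(wc,a)$ for $|w|\leq1$. After linearization, this says that a certain operator has spectral radius less than $1$. Second, the powers of the corresponding random matrix can be bounded directly, by splitting each entry into a creation part, an annihilation part and a negligible part. Third, \eqref{ratio} forces $M_N^{(0)}$ itself to be well-conditioned on $\partial\Gamma$. Theorem \ref{main} is therefore a case of Corollary \ref{separation}, and the low rank perturbation needs no probabilistic analysis.

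Apart from textbook facts of free probability, we quote one result, the Bai--Yin bound (\cite{YBK}, \cite[Theorem 5.8]{BS10}). If $Z_N$ is the $N\times N$ corner of an infinite array of centered i.i.d.\ variables with variance $\sigma^2$ and finite fourth moment, then
\begin{equation}\label{BY}
\limsup_N\|Z_N\|/\sqrt N\leq4\sigma\qquad\text{almost surely.}
\end{equation}
This follows from the bound $2\sigma$ for real entries, applied to real and imaginary parts.

Section \ref{related} gives the origin of the methods and an example. Sections \ref{free} and \ref{lin} contain the free probability lemmas and the linearization. Theorem \ref{nooutlier} is proved in Section \ref{no}, and Corollary \ref{separation} and Theorem \ref{main} in Section \ref{stable}.

\section{Related results and an example}\label{related}

From \cite{BoC,BBCC} we keep the idea of studying the powers of a deterministic resolvent times the random part, and of rescaling the random part by $w$. There the decay of the powers is deduced from the absence of outliers. Here the implication goes the other way, as in the original argument of Bai and Yin \cite{BY} for the spectral radius of $X_N$.

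Our bound on the powers, Proposition \ref{key}, is modelled on Haagerup's inequality \cite{Haa} and its Fock space proof. See \cite{KS} for the case of circular elements, and \cite{Miy} for a recent application of such inequalities to spectra of polynomials.

The closest precedent for the proof of Proposition \ref{key} is the work of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. They bound the norm of a Gaussian matrix by letting it act on polynomials of low degree and commuting creation and annihilation operators; they also list earlier uses of this idea. Shlyakhtenko \cite{Shl} showed that matrices of $q$-creation operators asymptotically satisfy the relations of free creation operators. Lemma \ref{relations} is a relation of this kind for bounded independent entries, with a deterministic matrix inserted, and with Hoeffding's decomposition in place of Hermite polynomials.

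The proof of Lemma \ref{hartogs} is Hartogs' method of sliding discs. Counting eigenvalues along a deformation is familiar from exact separation theorems such as \cite{BS99}. We do not discuss the distribution of eigenvalues inside the spectrum; for polynomials in Ginibre matrices, see \cite{Han}.

\begin{example}
Let $M_N=X_N/\sqrt N+A_N$, where $A_N$ is diagonal with entries $\pm b$ in asymptotically equal proportions, and $b>1$. The spectrum of $c+a$ is $\{z:|z^2-b^2|^2\leq|z|^2+b^2\}$ (see \cite{BL}), which misses the imaginary axis. Apply Corollary \ref{separation} to a large half-disk. Almost surely, for large $N$, the number of eigenvalues of $M_N$ in the right half-plane is exactly the multiplicity of $b$ in $A_N$.
\end{example}

\section{Free probability theory}\label{free}

\subsection{Standard facts}

We use three facts, for which we refer to \cite{NS}. Write $C^*(a)$ for the unital $C^*$-algebra generated by $a$.

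\begin{itemize}
\item[(F1)] Since $\phi$ is faithful, the spectra of $x^*x$ and $xx^*$ are the supports of their laws. So the $*$-distribution of $x$ determines whether $x$ is invertible, and determines $\|x^{-1}\|$.

\item[(F2)] The only nonzero free cumulants of a circular system are $\kappa_2(c^{(v)},c^{(v)*})=\kappa_2(c^{(v)*},c^{(v)})=1$. Hence $c^*=(c^{(v)*})_v$ is a circular system. Replacing $\mathcal A$ by a reduced free product, we may assume that it contains a second circular system $c'$, free from $(c,a)$. This keeps $\phi$ a faithful trace and changes no spectrum. If $|w|^2+|\lambda|^2=1$, then $wc+\lambda c'$ is a circular system free from $a$.

\item[(F3)] For $b_i,d_i\in C^*(a)$,
\[
\phi\big(c^{(v_j)*}b_j\cdots c^{(v_1)*}b_1\;d_1c^{(v'_1)}\cdots d_jc^{(v'_j)}\big)=\prod_{i=1}^j\delta_{v_iv'_i}\,\phi(b_id_i).
\]
This is the moment formula for two free families \cite[Theorem 14.4]{NS}. Indeed, the nested pairing is the only noncrossing one that joins every starred letter to an unstarred one.
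\end{itemize}

\subsection{Preliminary results}

\begin{lemma}\label{hartogs}
If $z-P(c,a)$ is invertible, then so is $z-P(wc,a)$ for all $|w|\leq1$.
\end{lemma}

\begin{proof}
Let $\beta=\|(z-P(c,a))^{-1}\|$. For $\lambda\in[0,1]$ and $w\in\C$, set
\[
F(\lambda,w)=z-P\big(\sqrt{1-\lambda^2}\,wc+\lambda c',\,a\big).
\]
By (F1) and (F2), when $|w|=1$ this element has an inverse of norm $\beta$.

Call $\lambda$ \emph{good} if $F(\lambda,w)$ is invertible for all $|w|\leq1$. The value $1$ is good, because $F(1,w)$ does not depend on $w$. If $\lambda$ is good, then $w\mapsto F(\lambda,w)^{-1}$ is holomorphic near the closed unit disk, and the maximum principle bounds its norm by $\beta$ on that disk. By uniform continuity, there is $\delta>0$ such that $\|F(\lambda,w)-F(\lambda',w)\|<1/\beta$ whenever $|\lambda-\lambda'|\leq\delta$ and $|w|\leq1$. Every point within $\delta$ of a good point is thus good. Hence $0$ is good.
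\end{proof}

\begin{lemma}\label{wick}
Let $\zeta_1,\dots,\zeta_u\in\M_m(\C)$, $S=\sum_v\zeta_v\otimes c^{(v)}$ and $R\in\M_m(\C)\otimes C^*(a)$. Define a positive map on $\M_m(\C)$ by
\[
\Phi(b)=\sum_v\zeta_v^*\,(\id_m\otimes\phi)\big[R^*(b\otimes1)R\big]\,\zeta_v .
\]
Then $\|\Phi^j(I_m)\|\leq\|(RS)^j\|^2$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Expanding the matrix products and applying (F3) gives
\[
(\id_m\otimes\phi)\big[(S^*R^*)^j(RS)^j\big]=\Phi^j(I_m).
\]
The map $\id_m\otimes\phi$ is a contraction.
\end{proof}

\section{Linearization trick}\label{lin}

We use the classical form of the trick, due to Higman \cite{Hig}.

\begin{lemma}\label{higman}
For every noncommutative polynomial $f$ there are an integer $m$ and an $m\times m$ matrix $L$ of polynomials of degree at most $1$ such that $L=U(f\oplus I_{m-1})V$, where $U$ and $V$ are matrices of polynomials with polynomial inverses.
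\end{lemma}

\begin{proof}
Start from the $1\times1$ matrix $f$. Suppose an entry is $f_0+gh$, where $gh$ is one of its terms and $g,h$ have positive degree. Add a row and a column, with $1$ on the diagonal and $0$ elsewhere. Then perform the two elementary operations
\[
\begin{pmatrix}1&g\\0&1\end{pmatrix}
\begin{pmatrix}f_0+gh&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-h&1\end{pmatrix}
=\begin{pmatrix}f_0&g\\-h&1\end{pmatrix}
\]
on the rows and columns concerned. The sum of $(\text{degree}-1)$ over all nonconstant terms drops by one, so the procedure stops.
\end{proof}

Consequently, for a tuple $y$ in a unital $C^*$-algebra, $L(y)$ is invertible if and only if $f(y)$ is. In that case
\begin{equation}\label{compare}
\|f(y)^{-1}\|\leq C\|L(y)^{-1}\|,\qquad \|L(y)^{-1}\|\leq C\big(1+\|f(y)^{-1}\|\big),
\end{equation}
where $C$ depends only on $U$, $V$ and a bound for the norms of the $y_i$.

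\section{No outlier; proof of Theorem \ref{nooutlier}}\label{no}

\subsection{Ideas of the proof}

All the probability is in the next proposition. We write $\tr_N=\frac1N\Tr$, and we identify $b\in\M_m(\C)$ with its tensor product with any identity.

\begin{proposition}\label{key}
Assume {\bf (X1)}. Let $\zeta_v$, $S$ and $R$ be as in Lemma \ref{wick}, and let $S_N=\sum_v\zeta_v\otimes Y_N^{(v)}$. Let $R_N\in\M_m(\C)\otimes\M_N(\C)$ be deterministic, with $\|R_N\|\leq\kappa$. Suppose that, for every $b\in\M_m(\C)$,
\begin{equation}\label{conv}
\begin{aligned}
(\id_m\otimes\tr_N)[R_N^*bR_N]&\longrightarrow(\id_m\otimes\phi)[R^*bR],\\
(\id_m\otimes\tr_N)[R_NbR_N^*]&\longrightarrow(\id_m\otimes\phi)[RbR^*].
\end{aligned}
\end{equation}
Then for every $k\geq1$, almost surely,
\[
\limsup_N\big\|(R_NS_N)^kR_N\big\|\leq\Theta_k:=\kappa\sum_{j=0}^k\|(RS)^j\|\,\|(SR)^{k-j}\| .
\]
\end{proposition}

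We first deduce Theorem \ref{nooutlier}. Fix $z\in\Lambda$ and apply Lemma \ref{higman} to $f=z-P$. Since $L$ is affine,
\[
L(wY_N,A_N)=K_N-wS_N,\qquad L(wc,a)=K-wS,
\]
where $K_N=L(0,A_N)$, $K=L(0,a)$, and the $-\zeta_v$ are the coefficients in $L$ of the first $u$ indeterminates.

By Lemma \ref{hartogs}, $K-wS$ is invertible for all $|w|\leq1$. So $R=K^{-1}$ exists, and $1-wRS$ is invertible for all $|w|\leq1$. The common spectral radius of $RS$ and $SR$ is therefore less than $1$. Thus there are $C$ and $q<1$ such that
\begin{equation}\label{decay}
\|(RS)^j\|\leq Cq^j,\qquad\|(SR)^j\|\leq Cq^j\qquad(j\geq0).
\end{equation}

Since $M_N^{(0)}$ is well-conditioned at $z$, \eqref{compare} shows that for large $N$ the inverse $R_N=K_N^{-1}$ exists and has norm at most some $\kappa$. The spectra of $K_N^*K_N$ and $K^*K$ then lie in a fixed compact interval of $(0,\infty)$. Approximate $1/x$ uniformly by polynomials on that interval. This approximates $R_N=(K_N^*K_N)^{-1}K_N^*$ and $R$ in norm, uniformly in $N$, by one matrix of $*$-polynomials evaluated at $A_N$ and at $a$. Hence \eqref{conv} follows from {\bf (A1)}.

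Put $T_N=R_NS_N$, so that $T_N^k=(R_NS_N)^kR_NK_N$. By Proposition \ref{key} and \eqref{decay}, almost surely
\[
\limsup_N\|T_N^k\|\leq\kappa\,C^2(k+1)q^k\sup_N\|K_N\| .
\]
Fix $k$ for which the right side is less than $1/2$. Almost surely, for large $N$, we have $\|T_N^k\|\leq1/2$ and, by \eqref{BY}, $\|Y_N^{(v)}\|\leq5$ for all $v$. Then
\[
(K_N-wS_N)^{-1}=(1-w^kT_N^k)^{-1}\sum_{j=0}^{k-1}w^jT_N^jR_N
\]
is bounded by a deterministic constant, uniformly in $|w|\leq1$. By \eqref{compare}, there is a deterministic $\gamma_z>0$ such that almost surely, for large $N$, $s_N(z-M_N(w))\geq2\gamma_z$ for all $|w|\leq1$.

Since $s_N$ is $1$-Lipschitz, the lower bound $\gamma_z$ holds throughout the open disk of center $z$ and radius $\gamma_z$. Finitely many of these disks cover $\Lambda$, and Theorem \ref{nooutlier} follows. \qed

\subsection{Matrices of creation operators}\label{creation}

In this subsection $N$ is fixed and the entries of the $X_N^{(v)}$ are bounded by a constant $\tau$. Denote these $uN^2$ entries by $x_e$, and let $\mathcal H$ be the $L^2$ space of their joint law. A bounded random matrix is regarded as a multiplication operator on $\C^N\otimes\mathcal H$.

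Let $\E_e$ be the operator that integrates out $x_e$, and let $Q_e=1-\E_e$. The $Q_e$ are commuting orthogonal projections, so $\mathcal N=\sum_eQ_e$ has spectrum in $\{0,1,2,\dots\}$. We call $\mathcal N$ the \emph{degree}; constant functions have degree $0$. Let $\Pi_n$ be the spectral projection of $\mathcal N$ for $[0,n]$. For $\xi$ in the range of $\Pi_n$, scalar or vector valued,
\begin{equation}\label{count}
\sum_e\|Q_e\xi\|^2=\langle\xi,\mathcal N\xi\rangle\leq n\|\xi\|^2 .
\end{equation}
If $D_e=Q_eD_eQ_e$ are operators of norm at most $d$ on $\C^N\otimes\mathcal H$, then $|\langle\xi,D_e\psi\rangle|\leq d\|Q_e\xi\|\|Q_e\psi\|$. So \eqref{count} and the Cauchy--Schwarz inequality give
\begin{equation}\label{local}
\Big\|\Pi_n\sum_eD_e\,\Pi_n\Big\|\leq nd .
\end{equation}

As $x_e$ is centered, $\E_ex_e\E_e=0$. Multiplication by $x_e$ therefore splits as
\begin{equation}\label{split}
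x_e=x_e\E_e+\E_ex_e+Q_ex_eQ_e ,
\end{equation}
and likewise for $\bar x_e$. The first term equals $Q_ex_e\E_e$, has norm $1$, and raises the degree by exactly one. The second is the adjoint of $\bar x_e\E_e$ and lowers the degree by one. The third preserves the degree.

Let $Z$ be one of the $2u$ matrices $Y_N^{(v)}$, $Y_N^{(v)*}$, regarded as distinct symbols. Define $Z_+$ by replacing $x_e$ with $x_e\E_e$, and $\bar x_e$ with $\bar x_e\E_e$, in the entries of $Z$. For $n\geq1$, put
\[
\ell_Z=\Pi_nZ_+\Pi_n=Z_+\Pi_{n-1}.
\]
By \eqref{split}, and by \eqref{local} applied to the third terms,
\begin{equation}\label{circ}
\big\|\Pi_nZ\Pi_n-\ell_Z-\ell_{Z^*}^*\big\|\leq n\tau/\sqrt N .
\end{equation}
The next lemma says that the $\ell_Z$ behave like free creation operators.

\begin{lemma}\label{relations}
For any two $Z,W$ of these $2u$ matrices and any deterministic $B\in\M_N(\C)$,
\[
\big\|\ell_Z^*B\ell_W-\delta_{ZW}\tr_N(B)\,\Pi_{n-1}\big\|\leq4n\|B\|/N .
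\]
\end{lemma}

\begin{proof}
Write $Z_+=N^{-1/2}(\alpha_{ij})$ and $W_+=N^{-1/2}(\beta_{ij})$. The $(j,l)$ entry of $Z_+^*BW_+$ is
\[
\frac1N\sum_{i,h}B_{ih}\,\alpha_{ij}^*\beta_{hl}.
\]
If $\alpha=\alpha_{ij}$ and $\beta=\beta_{hl}$ involve different variables, then $\alpha^*\beta=\beta\alpha^*$. If they involve the same variable $x_e$, then $\alpha^*\beta=\theta\E_e$, where $\theta$ is $1$, $\E x_e^2$ or $\E\bar x_e^2$. In that case we write
\[
\alpha^*\beta=\beta\alpha^*+\theta-(\theta Q_e+\beta\alpha^*).
\]
Accordingly $Z_+^*BW_+=G_1+G_2-G_3$. Here $G_1$ collects the terms $\beta\alpha^*$ over all indices, $G_2$ the scalars $\theta$, and $G_3$ the parentheses.

\emph{The term $G_1$.} Let $\xi=(\xi_j)$ and $\psi=(\psi_l)$ be unit vectors in the range of $\Pi_n$. Then
\begin{align*}
N|\langle\xi,G_1\psi\rangle|
&=\Big|\sum_{j,l}\sum_{i,h}B_{ih}\langle\beta_{hl}^*\xi_j,\alpha_{ij}^*\psi_l\rangle\Big|\\
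&\leq\|B\|\sum_{j,l}\Big(\sum_h\|\beta_{hl}^*\xi_j\|^2\Big)^{1/2}\Big(\sum_i\|\alpha_{ij}^*\psi_l\|^2\Big)^{1/2}\\
&\leq\|B\|\Big(\sum_j\sum_{h,l}\|\beta_{hl}^*\xi_j\|^2\Big)^{1/2}\Big(\sum_l\sum_{i,j}\|\alpha_{ij}^*\psi_l\|^2\Big)^{1/2}\leq n\|B\|.
\end{align*}
The last step uses \eqref{count}. Indeed, distinct $\alpha_{ij}$ involve distinct variables $x_e$, and each $\alpha_{ij}^*=\alpha_{ij}^*Q_e$ has norm $1$. The same holds for the $\beta_{hl}$.

\emph{The term $G_2$.} If $W=Z$, the variables coincide when $(h,l)=(i,j)$. Then $\theta=1$ and $G_2=\tr_N(B)I_N$. If $W=Z^*$, they coincide when $(h,l)=(j,i)$. Then $G_2=\theta B^{\top}/N$, which has norm at most $\|B\|/N$. In all other cases $G_2=0$.

\emph{The term $G_3$.} Each variable $x_e$ is shared by at most one pair $(\alpha_{ij},\beta_{hl})$. Its contribution $D_e$ has the single nonzero entry $B_{ih}(\theta Q_e+\beta\alpha^*)/N$. Thus $D_e=Q_eD_eQ_e$ and $\|D_e\|\leq2\|B\|/N$. By \eqref{local}, $\|\Pi_nG_3\Pi_n\|\leq2n\|B\|/N$.

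Since $\ell_Z^*B\ell_W=\Pi_{n-1}Z_+^*BW_+\Pi_{n-1}$, adding the three bounds proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\noindent{\bf Step 1: Reduction to bounded entries.}
Replace each entry $x$ by $\tilde x$, obtained by centering $x\mathbf 1_{|x|\leq\nu}$ and normalizing its variance to $1$; here $\nu$ is a large integer. The differences $x-\tilde x$ form centered i.i.d.\ arrays with finite fourth moment, whose variances tend to $0$ as $\nu\to\infty$. By \eqref{BY}, the replacement changes $\limsup_N\|(R_NS_N)^kR_N\|$, almost surely, by at most a deterministic amount that tends to $0$ as $\nu\to\infty$. Since $\Theta_k$ does not depend on $\nu$, we may assume that the entries are bounded.

\medskip
\noindent{\bf Step 2: Restriction to low degree.}
Let $p=\lceil(\log N)^2\rceil$ and $n=2kp$. With the notation of Section \ref{creation}, put
\[
F_N=(R_NS_N)^kR_N,\qquad \widehat F_N=(R_N\Pi_nS_N\Pi_n)^kR_N .
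\]
The first is a random matrix. The second is a deterministic operator on $\C^{mN}\otimes\mathcal H$. Let $\xi_1,\dots,\xi_{mN}$ be the standard basis of $\C^{mN}$, viewed as constant functions. Then
\begin{equation}\label{moment}
\begin{aligned}
\E\|F_N\|^{2p}\leq\E\Tr(F_N^*F_N)^p
&=\sum_i\langle\xi_i,(F_N^*F_N)^p\xi_i\rangle\\
&=\sum_i\langle\xi_i,(\widehat F_N^*\widehat F_N)^p\xi_i\rangle
\leq mN\|\widehat F_N\|^{2p}.
\end{aligned}
\end{equation}
The projections $\Pi_n$ can be inserted because $(F_N^*F_N)^p$ has $n$ random factors, each of which raises the degree by at most one, and $\xi_i$ has degree $0$.

\medskip
\noindent{\bf Step 3: The norm of $\widehat F_N$.}
In this step $o(1)$ denotes an operator whose norm tends to $0$. Set
\[
S_+=\sum_v\zeta_v\otimes\ell_{Y_N^{(v)}},\qquad S_-=\sum_v\zeta_v\otimes\ell^*_{Y_N^{(v)*}} .
\]
Since $n/\sqrt N\to0$, \eqref{circ} gives $\Pi_nS_N\Pi_n=S_++S_-+o(1)$. By Lemma \ref{relations} with $B=I_N$, the operators $S_\pm$ are bounded uniformly in $N$. The same lemma, applied to each $N\times N$ block of $R_N$, gives $S_-R_NS_+=o(1)$. When we expand $\widehat F_N$, only the words in which no $S_-$ precedes an $S_+$ survive:
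\begin{equation}\label{words}
\widehat F_N=\sum_{j=0}^k(R_NS_+)^j\,R_N\,(S_-R_N)^{k-j}+o(1).
\end{equation}

Now fix $b\geq0$ in $\M_m(\C)$. Lemma \ref{relations}, applied to the blocks of $R_N^*bR_N$, and \eqref{conv} give
\[
(R_NS_+)^*\,b\,(R_NS_+)=\Phi(b)\otimes I_N\otimes\Pi_{n-1}+o(1)\leq\Phi(b)+o(1).
\]
By induction on $j$, we get $((R_NS_+)^j)^*(R_NS_+)^j\leq\Phi^j(I_m)+o(1)$. Lemma \ref{wick} then yields
\[
\limsup_N\|(R_NS_+)^j\|\leq\|(RS)^j\| .
\]
The same argument applies with $R_N^*$, $R^*$, $\zeta_v^*$, $Y_N^{(v)*}$, $c^*$ in place of $R_N$, $R$, $\zeta_v$, $Y_N^{(v)}$, $c$. This turns $S_+$ into $S_-^*$ and $S$ into $S^*$. Taking adjoints, we obtain
\[
\limsup_N\|(S_-R_N)^j\|\leq\|(SR)^j\| .
\]
By \eqref{words}, $\limsup_N\|\widehat F_N\|\leq\Theta_k$.

\medskip
\noindent{\bf Step 4: Conclusion.}
Let $\delta>0$. By \eqref{moment}, Step 3 and Markov's inequality, for large $N$,
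\[
\mathbb P\big(\|F_N\|>\Theta_k+2\delta\big)\leq mN\Big(\frac{\Theta_k+\delta}{\Theta_k+2\delta}\Big)^{2p}.
\]
This is summable because $p\geq(\log N)^2$. The Borel--Cantelli lemma completes the proof. \qed

\section{Stable outliers; proof of Theorem \ref{main}}\label{stable}

\noindent{\bf Step 1: Proof of Corollary \ref{separation}.}
Apply Theorem \ref{nooutlier} with $\Lambda=\partial\Gamma$. Almost surely, for large $N$, none of the matrices $M_N(w)$, $w\in[0,1]$, has an eigenvalue on $\partial\Gamma$. Each eigenvalue then lies in one of two disjoint open sets, the interior of $\Gamma$ or $\C\setminus\Gamma$. The eigenvalues depend continuously on $w$, so their number in $\Gamma$ is the same at $w=0$ and at $w=1$.

\medskip
\noindent{\bf Step 2: Under {\bf (A2)} and \eqref{ratio}, $M_N^{(0)}$ is well-conditioned on $\partial\Gamma$.}
Replacing the factors of each monomial one at a time shows that $M_N^{(0)}-M_N'$ has rank at most some fixed $r$. Its norm is also bounded. Fix $z\in\partial\Gamma$, and choose $\eta>0$ with $s_N(z-M_N')\geq\eta$ for large $N$. For such $N$, the matrix
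\[
H_N=(z-M_N')^{-1}(z-M_N^{(0)})=I_N-(z-M_N')^{-1}(M_N^{(0)}-M_N')
\]
has norm at most some constant $C\geq1$. It acts as the identity on a subspace of codimension at most $r$. By the min-max principle, at most $r$ of its singular values exceed $1$. Hence \eqref{ratio} gives
\[
\epsilon\leq|\det H_N|\leq C^r\,s_N(H_N),
\]
and therefore $s_N(z-M_N^{(0)})\geq\eta\,\epsilon\,C^{-r}$ for large $N$.

\medskip
The hypotheses of Corollary \ref{separation} are thus satisfied, and Theorem \ref{main} follows. \qed

\end{document}
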